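\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\pN}{\mathsf p_N}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[Critical $\beta$ matrix models with continuous potentials]
{Escape of eigenvalues in critical $\beta$ matrix models with continuous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\beta$ matrix models whose effective potential vanishes outside the support
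of the equilibrium measure. For regular analytic potentials with one quadratic critical
point, Fan, Guionnet, Song and Wang proved that the eigenvalues are confined if $\beta>1$
and escape if $\beta<1$. We locate the transition for every continuous potential whose
equilibrium support is a finite union of intervals. It occurs at $\beta=2-1/\theta$,
where $\theta\in[0,1]$ is an entropy dimension of harmonic measure relative to the
equilibrium measure. The threshold is $1$ when the density is positive almost everywhere,
but it can be smaller, or disappear, even for smooth potentials. We also treat the case
$\beta=1$ and arbitrary critical sets.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

\subsection{Definitions and known results}
Let $B\subset\R$ be a finite union of nondegenerate closed intervals and let $V:B\to\R$
be continuous, with $\liminf_{|x|\to\infty}V(x)/(2\log|x|)>1$ if $B$ is unbounded.
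For $\beta>0$, the $\beta$ matrix model is the law $\mathbb P$ on $B^N$ with density
proportional to
\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N e^{-N\beta V(\lambda_i)/2}.
\]
The empirical measure of the eigenvalues $\lambda_i$ converges to the equilibrium measure
$\mu$, whose support $S$ is compact. Write $U^\tau(z)=\int\log|z-y|\,d\tau(y)$ and
$U=U^\mu$. The function $U$ is continuous, and we may add a constant to $V$ so that the
effective potential
\[
\J=V-2U
\]
is nonnegative on $B$ and zero on $S$. These two properties characterize $\mu$; see
\cite[Chapter I]{ST} and \cite[Section 2.6]{AGZ}. We denote by $\rho$ the density of the
absolutely continuous part of $\mu$.

Fix a bounded open neighborhood $A$ of $S$ and set
\[
\pN=\mathbb P(\exists i:\ \lambda_i\notin A).
\]
This probability is exponentially small if $\J>0$ off $S$. Otherwise $V$ is called
critical, and the following is known.

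\begin{thm}[Fan, Guionnet, Song and Wang \cite{FGSW}]\label{old}
Suppose that $S$ is a finite union of intervals, that $V$ is analytic and uniformly convex
near $S$, and that $\rho$ is positive inside $S$ with the generic behavior at each soft or
hard edge. Suppose that $\J$ has a single zero $c_0$ off $S$, that $c_0\notin\overline A$,
and that $\J$ is $C^2$ near $c_0$ with $\J''(c_0)>0$. Then $\pN\to0$ if $\beta>1$ and
$\pN\to1$ if $\beta<1$.
\end{thm}

The proof uses the expansions of partition functions of Borot and Guionnet \cite{BG1,BG2},
and therefore needs analyticity and a regular density. The case $\beta=1$ is left open in
\cite{FGSW}. For $\beta=2$ and analytic $V$, the birth of a cut at $c_0$ was analyzed in
\cite{Ey,Cl,BL,Mo}. Fluctuations for potentials of finite smoothness with singular densities
are studied in \cite{BLS}, where zeros of $\J$ off $S$ are excluded.

We shall make no assumption on the smoothness of $V$, and $\mu$ may even be singular.

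\begin{assumption}\label{a1}
$S$ is a finite union of intervals.
\end{assumption}

\begin{assumption}\label{a2}
$\J$ has a single zero $c_0$ off $S$, with $c_0\notin\overline A$, and $\J(x)/(x-c_0)^2$ is
bounded away from $0$ and $\infty$ near $c_0$.
\end{assumption}

\subsection{Main results}
Let $\omega_z$ be the harmonic measure of $\overline\C\setminus S$ seen from $z$. Choose
points $\gamma_1<\dots<\gamma_{N-1}$ of $S$, called the quantiles, which cut $\R$ into
cells $I_1,\dots,I_N$ of $\mu$-mass $1/N$. For a probability measure $\tau$ put
\[
\HN(\tau)=-\sum_{j=1}^N\tau(I_j)\log\tau(I_j),\qquad\text{and let}\qquad
\theta_N=\frac{\HN(\omega_{c_0})}{\log N}\in[0,1].
\]

\begin{thm}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold and let $\beta>0$. Along any sequence of values
of $N$ for which $\theta_N\to\theta$, we have the following alternative:
\begin{itemize}
\item if $(2-\beta)\theta<1$, then $\pN\to0$;
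\item if $(2-\beta)\theta>1$, then $\pN\to1$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Let Assumptions \ref{a1} and \ref{a2} hold.
\begin{enumerate}
\item If $\beta>1$, then $\pN\to0$.
\item If the local dimension $\alpha(x)=\lim_{r\to0}\log\mu([x-r,x+r])/\log r\in[1,\infty]$
exists for Lebesgue almost every $x\in S$, then $\theta_N\to\int\alpha^{-1}d\omega_{c_0}$.
In particular, if $\rho>0$ almost everywhere on $S$, then $\pN\to1$ for all $\beta<1$.
\item Every $\theta\in(0,1]$ is the limit of $\theta_N$ for some $C^\infty$ potential with
$S=[-1,1]$.
\end{enumerate}
\end{cor}

The first two points contain Theorem \ref{old}. The third shows that the value $1$ is not
universal: when $\theta\le1/2$ the eigenvalues are confined for all $\beta>0$.
Assumption \ref{a1} cannot be dropped, since with a Cantor support they may escape for all
$\beta>0$ (Remark \ref{cantor}).

Our next results are precise up to constant factors. They involve the Szeg\H o condition
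\begin{equation}\label{sz}
\int_S\frac{\log\rho(x)}{\sqrt{\dist(x,\partial S)}}\,dx>-\infty,
\end{equation}
where $\partial S$ is the set of endpoints.

\begin{assumption}\label{a3}
Condition \eqref{sz} holds, and $\J(x)\ge c\dist(x,S)^C$ on $B\cap A$ for some $c,C>0$.
If $\beta\ge1$, then moreover $\mu=\rho\,dx$ with $\rho\in L^u$ for some $u>1$.
\end{assumption}

This assumption holds in the setting of Theorem \ref{old}. It puts no condition on $\J$
outside $A$.

\begin{thm}\label{general}
Let Assumption \ref{a1} hold and set
\[
\kappa=\max(1-\beta/2,0),\qquad
\mathcal I_N=N^\kappa\int_{B\setminus A}e^{-N\beta\J(x)/2}\,dx .
\]
For every $\beta>0$ and large $N$ we have $1-\pN\ge e^{-C\mathcal I_N}$. If $\beta\le2$ and
Assumption \ref{a3} holds, then also $1-\pN\le(1+c\,\mathcal I_N)^{-1}+o(1)$. In that case
$\pN\to0$ if and only if $\mathcal I_N\to0$, and $\pN\to1$ if and only if
$\mathcal I_N\to\infty$.
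\end{thm}

For instance, under Assumption \ref{a3}, a single zero with $\J(x)\approx|x-c_0|^q$, $q>1$,
has threshold $\beta=2-2/q$. (A remark in \cite[Section 5]{FGSW} gives $2/q$; the two values
agree at $q=2$.) If $\J$ vanishes on a set of positive length outside $A$, then $\pN\to1$
exactly when $\beta<2$.

\begin{thm}\label{one}
Let Assumptions \ref{a1} and \ref{a2} hold and let $\beta=1$. Then $\limsup\pN<1$.
If \eqref{sz} fails, then $\pN\to0$. If Assumption \ref{a3} holds, then $\liminf\pN>0$.
\end{thm}

We do not settle the borderline case $(2-\beta)\theta=1$ with $\theta<1$. Nor do we decide
whether $\pN\to0$ when $\beta>2$ and the critical set has positive length.

The proofs rest on a Szeg\H o type estimate for the ratio of two consecutive partition
functions. For $\beta=2$ this ratio is the squared norm of an orthogonal polynomial with
varying weight, for which see \cite{To,DY}. For $\beta<2$ we write
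$|x-y|^\beta=|x-y|^2|x-y|^{-2\kappa}$ and generate the second factor with Kahane's Gaussian
multiplicative chaos \cite{Ka}. The idea of linearizing a pair interaction by a Gaussian
field was used, for smooth interactions, in \cite{GV,Sh}. A different link between
$\beta$ ensembles and the orthogonal polynomials of a chaos was found in \cite{CN}.

\subsection{Structure of the paper}
Section \ref{s2} states the main estimate, Proposition \ref{key}. We deduce confinement in
Section \ref{s3} and escape in Section \ref{s4}. Section \ref{s5} proves the proposition,
using five lemmas which are established in the appendix.

\subsection{Notation}
The integer $N$ is always large, and $\ell=\log N$. The positive constants $c,C$ depend only
on $\beta,V,B,A$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for
$a\lesssim b\lesssim a$. Lebesgue measure is $|\cdot|$, the Hardy--Littlewood maximal
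operator is $\mathcal M$, and $d(z)=\min(1,\dist(z,S))$. For a polynomial $p$ we put
$H_p=\log|p|-NU$.

\section{Preliminaries and basic analysis}\label{s2}

For a weight $w\ge0$ let
\[
Z_n(w)=\frac1{n!}\int\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^nw(\lambda_i)\,d\lambda_i .
\]
Let $\E_n$ be the corresponding expectation and $P(z)=\prod_{i=1}^n(z-\lambda_i)$. Define
\[
\Gamma_w(z)=\frac{Z_{N-1}(w)}{Z_N(w)}\,\E_{N-1}e^{\beta H_P(z)} .
\]
The one-point function of the $N$-particle model, of total mass $N$, is
$\varrho=we^{\beta NU}\Gamma_w$. We call $w$ admissible if
$0\le w\le\one_Be^{-N\beta V/2}$, with equality on $S$. Put
$E_\delta=\{x\in B:\dist(x,S)\le\delta\}$, where $0<\delta\le\delta_0$ and $\delta_0$ is
small and fixed.

\begin{prop}\label{key}
Let Assumption \ref{a1} hold.

{\rm(a)} Uniformly over admissible $w$ and $x\in\R\setminus A$,
\begin{align}
\Gamma_w(x)&\lesssim N^\kappa,\label{u1}\\
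\log\Gamma_w(x)&\le\kappa\HN(\omega_x)+C\log\ell.\label{u2}
\end{align}
If $\beta<2$ and \eqref{sz} fails, then $\Gamma_w(x)=o(N^\kappa)$ uniformly.

{\rm(b)} Let $w=\one_{E_\delta}e^{-N\beta V/2}$. Uniformly over $\delta$ and over $x$ in a
bounded subset of $\R\setminus A$, we have for $\beta<1$
\begin{equation}\label{l2}
\log\Gamma_w(x)\ge\kappa\HN(\omega_x)-C\log\ell-C\sqrt\delta\,\ell,
\end{equation}
and for $\beta\le2$, under Assumption \ref{a3},
\begin{equation}\label{l1}
\log\Gamma_w(x)\ge\kappa\ell-C-C\sqrt\delta\,\ell.
\end{equation}
\end{prop}

We collect some elementary facts. The unweighted equilibrium measure $\omega_E$ of a finite
union of intervals $E$ has density $\approx\dist(x,\partial E)^{-1/2}$, which lies in
$L^{3/2}$. Hence $\omega_E(F)\lesssim|F|^{1/2}$ for Borel sets $F$, and
\begin{equation}\label{weak}
|\{h>t\}|\le b/t\ \text{ for all }t>0\quad\Longrightarrow\quad
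\int\log^+h\,d\omega_E\le\log(2+b)+C.
\end{equation}
By Jensen's inequality, for any disjoint intervals $J\subset E$,
\begin{equation}\label{len}
\sum_J\omega_E(J)\log\frac{\omega_E(J)}{|J|}=O(1).
\end{equation}
By Harnack's inequality, $\omega_z\lesssim d(z)^{-C}\omega_S$ for $z\notin S$ and
$\omega_x\approx\omega_S$ for $x\in\R\setminus A$. Moreover $z\mapsto\omega_z$ is continuous
in total variation. Fano's inequality gives
\begin{equation}\label{fano}
|\HN(\tau)-\HN(\tau')|\le\|\tau-\tau'\|_{TV}\,\ell+\log2.
\end{equation}
Finally, if $\deg p\le N$ then $H_p$ is subharmonic on $\overline\C\setminus S$. Jensen's
inequality then gives
\begin{equation}\label{crude}
\beta H_p(z)\le\beta\int H_p\,d\omega_z\le\log\int_Se^{\beta H_p}dx+C\log\frac2{d(z)} .
\end{equation}
Exponentiating, averaging and using $\int_S\Gamma_w\,dx\lesssim N$, we get
\begin{equation}\label{crudeG}
\Gamma_w(z)\lesssim N\,d(z)^{-C}.
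\end{equation}

\section{Confinement of the eigenvalues}\label{s3}

For $w=\one_Be^{-N\beta V/2}$ we have
\begin{equation}\label{first}
\pN\le\int_{B\setminus A}\varrho\,dx=\int_{B\setminus A}\Gamma_w\,e^{-N\beta\J/2}dx .
\end{equation}
Under Assumption \ref{a2}, the complement of any neighborhood of $c_0$ contributes $o(1)$, by
\eqref{u1}. Given $\varepsilon>0$, a small enough neighborhood contributes at most
$N^{\kappa\theta_N-1/2+\varepsilon}$, by \eqref{u2} and \eqref{fano}. This proves the first
half of Theorem \ref{main}, and Corollary \ref{cor}(1) follows since $\theta_N\le1$.

Next let $w_t=w(\one_A+t\one_{A^c})$, which is admissible for $0\le t\le1$. By \eqref{u1},
\[
-\log(1-\pN)=\int_0^1\partial_t\log Z_N(w_t)\,dt
=\int_0^1\!\!\int_{B\setminus A}\Gamma_{w_t}e^{-N\beta\J/2}dx\,dt\lesssim\mathcal I_N .
\]
This is the first bound of Theorem \ref{general}. In Theorem \ref{one} we have
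$\mathcal I_N\approx1$, so $\limsup\pN<1$. If moreover \eqref{sz} fails, then \eqref{first}
gives $\pN=o(\mathcal I_N)\to0$.

\section{Escaping eigenvalues}\label{s4}

As in \cite{FGSW}, we compare configurations with no outlier to configurations with exactly
one. For $w=\one_{E_\delta}e^{-N\beta V/2}$,
\[
Z_N(\one_Be^{-N\beta V/2})\ge Z_N(w)\Big(1+\int_{B\setminus A}\Gamma_we^{-N\beta\J/2}dx\Big).
\]
This bounds the probability that all eigenvalues lie in $E_\delta$. Using \eqref{crudeG} for
the probability of an eigenvalue in $A\setminus E_\delta$, we obtain
\begin{equation}\label{esc}
1-\pN\le\Big(1+\int_{B\setminus A}\Gamma_we^{-N\beta\J/2}dx\Big)^{-1}
+CN\delta^{-C}\int_{(B\cap A)\setminus E_\delta}e^{-N\beta\J/2}dx .
\end{equation}

If $(2-\beta)\theta>1$, then $\beta<1$. For fixed $\delta$ the last term of \eqref{esc} tends
to zero. By \eqref{l2} and \eqref{fano}, the set $|x-c_0|\le N^{-1/2}$ contributes at least
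$N^{\kappa\theta-1/2-C\sqrt\delta-o(1)}$ to the first integral. This tends to infinity if
$\delta$ is small, and Theorem \ref{main} is proved.

Under Assumption \ref{a3}, take $\delta=\ell^{-2}$. The last term of \eqref{esc} is again
$o(1)$, and \eqref{l1} gives $\Gamma_w\gtrsim N^\kappa$ on bounded subsets of $B\setminus A$.
The complement of a large interval contributes $o(1)$ to $\mathcal I_N$. This completes the
proofs of Theorems \ref{general} and \ref{one}.

\begin{proof}[Proof of Corollary \ref{cor}(2) and (3)]
For $x\in S\cap I_j$, let $I(x)$ be the component of $S\cap I_j$ containing $x$. As in
\eqref{len}, $\HN(\omega_{c_0})=\int\log(1/|I(x)|)\,d\omega_{c_0}+O(1)$. The lengths $|I(x)|$
tend to zero uniformly. Outside a set of length $o(1)$, the interval $I(x)$ has mass $1/N$
and $x$ is at distance at least $|I(x)|/\ell$ from its ends. With $r=|I(x)|$ we then have
\[
\mu([x-r/\ell,x+r/\ell])\le1/N\le\mu([x-r,x+r]).
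\]
Hence $\ell^{-1}\log(1/|I(x)|)\to1/\alpha(x)$ in measure. These functions are uniformly
integrable, because $|\{x:|I(x)|<t/N\}|\lesssim t$. Since $\alpha=1$ almost everywhere on
$\{\rho>0\}$, this proves (2).

For (3), let $c_0=2$. Choose a closed nowhere dense set $F\subset[-1,1]$ containing $\pm1$,
with $\omega_{c_0}(F)=1-\theta$. Let $\rho\in C^\infty(\R)$ be a probability density which is
positive exactly on $[-1,1]\setminus F$. Set $V=2U^{\rho\,dx}+\J$, where $\J\ge0$ is smooth,
vanishes on $[-1,1]$, satisfies Assumption \ref{a2} and grows quadratically. The function
$\rho$ is flat at each non-isolated point of $F$, so $\alpha=\infty$ there, while $\alpha=1$
on $[-1,1]\setminus F$. Now apply (2).
\end{proof}

\section{Proof of Proposition \ref{key}}\label{s5}

\subsection{Normalization and tools}
We first send $x$ to infinity. For a small constant $\varepsilon_0$ let
\[
T(y)=\varepsilon_0\frac{1+xy}{x-y},\qquad a=\sqrt{\varepsilon_0(1+x^2)},\qquad
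j(y)=\frac{|y-x|}a .
\]
Then $|y-y'|=|Ty-Ty'|\,j(y)j(y')$ and $dy=j^2\,dT$. The potential $\hat U$ of the image of
$\mu$ satisfies $U(y)=\hat U(Ty)+\log j(y)+U(x)-\log a$. Changing variables gives
\[
\Gamma_w(x)=a^{-\beta}\frac{Z_{N-1}(\hat w)}{Z_N(\hat w)},\qquad
\hat w(Ty)=j(y)^{2-\beta}w(y)e^{\beta NU(y)}e^{-\beta N\hat U(Ty)} .
\]
For $x\in(\R\cup\{\infty\})\setminus A$, the maps $T$ form a compact family of
diffeomorphisms near $E_{\delta_0}$, so all constants below are uniform in $x$. The measure
$\omega_x$ becomes $\omega_{T(S)}$. The new quantile cells are a cyclic shift of the old
ones, which changes $\HN$ by $O(1)$.

We drop the hats. The task is now to estimate
\[
R=Z_{N-1}(w)/Z_N(w),
\]
where $S\subset E\subset[-\frac18,\frac18]$ and $w\approx e^{-\beta NU}$ on $S$. In part (a)
we take $E=S$. In part (b), $E$ is the image of $E_\delta$, with
$0<w\lesssim e^{-\beta NU}$ on $E$ and $w=0$ elsewhere. Write $\omega=\omega_E$ and
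$\Gamma=\Gamma_w$. The facts \eqref{weak}--\eqref{crudeG} remain valid. Since $\omega_S$ is
the balayage of $\omega$ onto $S$,
\begin{equation}\label{bal}
\omega|_S\le\omega_S,\qquad
\|\omega-\omega_S\|_{TV}\le\omega(E\setminus S)\lesssim\sqrt\delta .
\end{equation}

Let $\mathfrak g\ge0$ be the Green function of $\overline\C\setminus E$ with pole at
infinity. For monic $p$,
\begin{equation}\label{mean}
\int H_p\,d\omega=(N-\deg p)\log\frac1{\capa E}+\sum_{p(y)=0}\mathfrak g(y).
\end{equation}
Suppose that $H+NU$ is subharmonic on $\C$ and at most $N\log|z|+O(1)$ at infinity. Its Riesz
measure $\nu_H$ has mass at most $N$. For compactly supported measures $\sigma,\tau$ with
equal masses and locally bounded potentials,
\begin{equation}\label{dual}
\int H\,d(\sigma-\tau)=\int(U^\sigma-U^\tau)\,d(\nu_H-N\mu).
\end{equation}
We call such a function $H$ \emph{tame} if $H(z)\le C\log(N/d(z))$ off $S$ and
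$\int H\,d\omega\ge-C$.

We shall perturb $\omega$ in two ways. The first works at scale $1/N$.

\begin{lem}\label{fine}
Let $f\ge1$ be bounded and uniformly continuous on $\R$. For $N\ge N_0(f)$, cut $E$ into
intervals $J$ with $f/2\le N\omega(J)\le2f$ on $J$. Let $\sigma=\sum\sigma_J$, where
$\sigma_J\ge0$ is supported in $\{z\in\C:\dist(z,J)\le|J|\}$, has the same mass and
barycenter as $\omega|_J$, and satisfies $|U^{\sigma_J}-U^{\omega|_J}|\lesssim\omega(J)$.
Then $|U^\sigma(z)-U^\omega(z)|\lesssim f(\operatorname{Re}z)/N$, with a constant
independent of $f$.
\end{lem}

The second works at the scale of the quantile cells. A \emph{block} is a component $I$ of
some $I_j\cap E$ with $|I|\ge N^{-2}$. Let $W_I$ be the set of points of $I$ at distance at
least $\ell^{-4}|I|$ from its ends. Let $E_*=E\setminus\bigcup W_I$, and let
$\omega_I,\omega_*$ be the restrictions of $\omega$ to $W_I,E_*$. Since
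$|E_*|\lesssim\ell^{-4}$, \eqref{len} and \eqref{fano} give
\begin{equation}\label{ent}
\omega(E_*)\lesssim\ell^{-2},\qquad
\sum_I\omega(W_I)\log\frac1{|I|}=\HN(\omega)+O(1).
\end{equation}

\begin{lem}\label{block}
Let $H$ be tame.

{\rm(a)} We have $\sum_I\omega(W_I)\,\nu_H(W_I)\le\ell^C$.

{\rm(b)} Let $\sigma=\sigma_*+\sum\sigma_I$ be a sum of compactly supported positive measures
with the same masses as $\omega_*$ and the $\omega_I$. Suppose that $\sigma_I$ is supported
within distance $\ell^{-4}|I|/4$ of $W_I$, and that on $\C$
\[
|U^{\sigma_I}-U^{\omega_I}|\le\ell^{-12}\omega(W_I),\qquad
|U^{\sigma_*}-U^{\omega_*}|\le1/N .
\]
Then $\int H\,d(\sigma-\omega)=O(1)$.
\end{lem}

For $\beta<2$, let $X$ be the centered Gaussian field on $[-\frac12,\frac12]$ with covariance
$2\kappa\log(1/|s-t|)$. Let $M=e^{X-\E X^2/2}dt$ be its multiplicative chaos, which is
subcritical because $\kappa<1$. For $\beta=2$ let $X=0$ and $M=dt$. The field is always
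independent of the eigenvalues, and $\E_n$ also averages over it. We use three standard
facts; see \cite{Ka,BM,Sha} and \cite[Section 2]{RV}.
\begin{enumerate}
\item[(M1)] For $\Phi\ge0$,
$\E\int\Phi(t,X)M(dt)=\int\E\,\Phi(t,X-2\kappa\log|\cdot-t|)\,dt$. The chaos of the shifted
field is $M^t=|\cdot-t|^{-2\kappa}M$.
\item[(M2)] For an interval $J$, the affine image of $M|_J$ on $[-\frac12,\frac12]$ has the
law of $|J|^{1+\kappa}e^\Omega M$, where $\Omega$ is an independent centered Gaussian
variable of variance $2\kappa\log(1/|J|)$.
\item[(M3)] The total mass of $M$ has finite moments of all orders in $(-\infty,1/\kappa)$.
\end{enumerate}
In particular
\begin{equation}\label{logM}
\E\log M(J)=(1+\kappa)\log|J|+O(1),\qquad \E M(J)^s=C_s|J|^{1+(s-1)(1-\kappa s)} .
\end{equation}
Sum the moments over dyadic intervals, with $s=-1$ and with some $s\in(1,1/\kappa)$. This
gives a constant $a_0>0$ and a random $\Lambda\ge2$ of finite mean such that
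\begin{equation}\label{reg}
|J|^4/\Lambda\le M(J)\le\Lambda|J|^{a_0}\quad\text{for all intervals }J,
\end{equation}
a well-known property (see \cite{AJKS}). Write $M_J=M|_J/M(J)$.

\begin{lem}\label{transfer}
Let $\tau$ be a measure on an interval $T\subset[-\frac12,\frac12]$ with
$\tau(J)\le b(|J|/|T|)^{1/2}$ for all intervals $J$.

{\rm(a)} We have $|U^\tau(z)-U^\tau(z')|\lesssim b(|z-z'|/|T|)^{1/2}$.

{\rm(b)} Let $M$ be any measure satisfying \eqref{reg}. Cut $T$ into $n\ge2$ equal intervals
$J$ and put $\tau'=\sum\tau(J)M_J$. Then
$|U^{\tau'}-U^\tau|\lesssim b\,n^{-1/2}\log(n\Lambda/|T|)$ on $\C$.
\end{lem}

For $T\subset E$, the lemma applies to $\omega|_T$ with $b=C\omega(T)$. It also applies to
$\omega_z$ on each component of $S$, with $b=Cd(z)^{-C}$. Taking for $n$ a large power of
$N\Lambda/d(z)$, we get a measure $\omega_z'\le(N\Lambda/d(z))^CM|_S$ whose potential is
within $1/N$ of that of $\omega_z$. If $F=2H_p-2\kappa H_P$ with $\deg p,\deg P\le N$, then
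\eqref{dual} and Jensen's inequality give
\begin{equation}\label{crudeM}
\int F\,d\omega_z\le\log\int_Se^FdM+C\log\frac{N\Lambda}{d(z)} .
\end{equation}

For a measure $\nu$, let $\pi_n$ be its monic orthogonal polynomials, and put
\[
h_n=\int\pi_n^2\,d\nu,\qquad K(z)=\sum_{n<N}\frac{|\pi_n(z)|^2}{h_n},\qquad
\mathcal D_n(\nu)=\frac1{n!}\int\prod_{i<j}(t_i-t_j)^2d\nu^{\otimes n}.
\]
Classically, $\mathcal D_{n+1}=h_n\mathcal D_n$ and
$\mathcal D_{N-1}(|\cdot-z|^2\nu)=K(z)\mathcal D_N(\nu)$. Applying (M1) $n$ times, for a
bounded weight $v$ on $E$ and $\Phi\ge0$, gives
\begin{equation}\label{mix}
\E[\mathcal D_n(vM)\,\Phi(vM)]=Z_n(v)\,\E_n\Phi(v|P|^{-2\kappa}M),
\end{equation}
where $\E_n$ refers to the weight $v$. With $\nu=v|P|^{-2\kappa}M$ it follows that
\begin{equation}\label{ratio}
\frac{Z_{n+1}(v)}{Z_n(v)}=\E_nh_n(\nu),\qquad
\frac{Z_{n-1}(v)}{Z_n(v)}=\E_n\frac1{h_{n-1}(\nu)} .
\end{equation}

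\subsection{The upper bounds when $\beta\ge2$}
Identify antisymmetric functions with their restrictions to ordered configurations, and take
norms with respect to products of $w\,dt$. The bilinear map
\[
(\varphi,\Psi)\mapsto\int\varphi(t)\Psi(t,\cdot)\,w(t)\,dt
\]
has norm at most $1$ from $L^1\times L^\infty$ to $L^\infty$. It also has norm at most $1$
from $L^2\times L^2$ to $L^2$, being the fermionic annihilation operator. By the bilinear
Riesz--Thorin theorem, the same holds from $L^{\beta'}\times L^\beta$ to $L^\beta$.

Let $m$ be the least norm in $L^\beta(w)$ of a monic polynomial of degree $N-1$. By the
Hahn--Banach theorem, some $\varphi\in L^{\beta'}(w)$ of norm $1/m$ satisfies
$\int\varphi pw=1$ for all such $p$. This $\varphi$ maps the Vandermonde determinant of size
$N$ to that of size $N-1$, up to sign. Hence $R\le m^{-\beta}$. By Jensen's inequality and
\eqref{mean}, $\int|p|^\beta w\gtrsim\exp(\beta\int H_p\,d\omega)\ge1$. So $R\lesssim1$, as
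required.

\subsection{The upper bounds when $\beta<2$}
We may assume $R\ge1$. In $Z_N(w)$, fix the $k$ eigenvalues outside $S$ and let
$P_{\rm out}$ be their polynomial. Discard the term $k=N$. For $k<N$, apply the first
identity in \eqref{ratio} with $v=\one_Sw|P_{\rm out}|^\beta$ and $n=N-1-k$. Since
$\beta=2-2\kappa$, integrating back over the outer eigenvalues gives
\begin{equation}\label{up}
\frac1R\gtrsim\E_{N-1}\int_Se^FdM,\qquad F=2H_p-2\kappa H_P .
\end{equation}
Here $P$ is the polynomial of all $N-1$ eigenvalues, and $p=P_{\rm out}\pi_n$ is monic of
degree $N-1$ with real zeros. Every zero of $P$ off $S$ is a zero of $p$. Therefore
$\int F\,d\omega\ge0$, by \eqref{mean}.

We have $\E_{N-1}\int|P|^\beta w=N/R\le N$. So the event
\[
\mathcal G=\Big\{\int_Se^{\beta H_P}dx\le N^2,\ \Lambda\le N\Big\}
\]
has probability $1-O(1/N)$. We shall construct random variables $\Xi$ with
$e^\Xi\le2M(S)$ and $\E\Xi^2\lesssim\ell^2$, such that
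\begin{equation}\label{claim}
\int_Se^FdM\gtrsim e^\Xi\quad\text{on }\mathcal G .
\end{equation}
Jensen's inequality, conditionally on $\mathcal G$, then turns \eqref{up} into
\[
\log R\le-\E\,\Xi+C .
\]
Since $e^\Xi\le2N$ on $\mathcal G$, in proving \eqref{claim} we may assume
$\int_Se^FdM\le N$. Then \eqref{crude} and \eqref{crudeM} bound $\int H_P\,d\omega_z$ and
$\int H_p\,d\omega_z$ from above by $C\log(N/d(z))$. Thus $H_P$ and $H_p$ are tame.

\smallskip
\emph{Proof of \eqref{u2}.} Apply Lemma \ref{transfer}(b) to each $\omega_I$ with
$n=\lceil\ell^{40}\rceil$, and to $\omega_*$ on each component of $S$ with $n=N^3$. We obtain
$\sigma=\sum_Jm_JM_J$, with deterministic intervals $J$ covering $S$ at most twice and
deterministic weights $m_J$ of sum $1$. On $\mathcal G$ it satisfies the hypotheses of
Lemma \ref{block}(b), so $\int F\,d\sigma\ge-C$. By Jensen's inequality,
\[
2\int_Se^FdM\ge\sum_JM(J)e^{\int FdM_J}\ge e^{\Xi+\int Fd\sigma},\qquad
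\Xi=\sum_Jm_J\log\frac{M(J)}{m_J}.
\]
This proves \eqref{claim}, and (M2), (M3) give $\E\Xi^2\lesssim\ell^2$. As in \eqref{len} we
have $\sum m_J\log(m_J/|J|)\le C$. So \eqref{logM} and \eqref{ent} yield
\[
\E\,\Xi\ge\kappa\sum_Jm_J\log|J|-C\ge-\kappa\HN(\omega)-C\log\ell .
\]

\emph{Proof of \eqref{u1} and of its refinement.} Take $f$ and the intervals $J$ of
Lemma \ref{fine}, with $\int f\,d\mu\le2$. Rescale $J$ to unit length. By (M2), the measure
$M_J$ then satisfies \eqref{reg} with a constant $\Lambda_J$ whose law does not depend on $J$
and whose logarithm is square integrable. The barycenter of $\omega|_J$ is at distance at
least $c$ from the ends of $J$.

Apply Lemma \ref{transfer}(b), with $n=\lceil\Lambda_J\rceil$, to the uniform laws on the two
end intervals of length $c$. We get two probability measures with locally bounded
potentials, uniformly in $\Lambda_J$, and with densities at most $\Lambda_J^C$ with respect
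to $M_J$. A convex combination of them has the barycenter of $\omega|_J$. Scaling back and
multiplying by $\omega(J)$ gives $\sigma_J$ as in Lemma \ref{fine}. By Jensen's inequality,
\[
\int_Se^FdM\ge e^{\Xi+\int Fd\sigma},\qquad
\Xi=\sum_J\omega(J)\Big(\log\frac{M(J)}{\omega(J)}-C\log\Lambda_J\Big).
\]
By \eqref{dual} and Lemma \ref{fine},
\[
\int F\,d\sigma\ge-\frac CN\int f\,d(\nu_{H_p}+\nu_{H_P}+N\mu).
\]

For $f=1$ the right side is bounded. For general $f$, we claim that $\nu_{H_p}/N$ and
$\nu_{H_P}/N$ converge weakly to $\mu$. Indeed, \eqref{mean} and $\int H_p\,d\omega\lesssim\ell$
show that any limit point $\tau$ is a probability measure on $S$. Tameness gives
$U^\tau\le U$ off the real axis. As $U^\tau-U$ is harmonic off $S$ and vanishes at infinity,
$\tau=\mu$. The same argument works for $P$, and along convergent sequences of M\"obius maps,
so the convergence is uniform.

Thus \eqref{claim} holds for $N\ge N_0(f)$, with a constant independent of $f$. By
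\eqref{logM} and \eqref{len},
\[
\log R\le\kappa\ell-\kappa\int\log f\,d\omega+C .
\]
The choice $f=1$ gives \eqref{u1}. If \eqref{sz} fails, the relative entropy of $\omega$ with
respect to $\mu$ is infinite. By the Donsker--Varadhan formula,
$\int h\,d\omega-\log\int e^hd\mu$ is then unbounded above over continuous $h$. So
$f=1+e^h/\int e^hd\mu$ makes $\int\log f\,d\omega$ as large as we like. Since $f\ge1$ and the
measures $\omega_x$ are comparable, one choice of $f$ in the original coordinates serves for
all $x$. This completes the proof of part (a).

\subsection{A local lower bound}
We now turn to part (b), so $\beta\le2$. Under $\E_N$, the quantities $\pi_n,h_n,K$ refer to
$\nu=w|P|^{-2\kappa}M$. When $\beta\ge1$ we work under Assumption \ref{a3} and put
$\rho^*=(\mathcal M\rho^u)^{1/u}$. When $\beta<1$ we put $\rho^*=0$.

Fix $z=x+i\eta$, where now $x\in E$ and $0<\eta\le1/8$, with $\eta\lesssim1/N$ if
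$\beta\ge1$. Write $\br t=|t-z|/\eta$. The next lemma gives a polynomial peaked at $z$.

\begin{lem}\label{peak}
There are constants $k_0$ and $s\in(1,2]$ with the following property. Suppose that
$\eta\le r\le1$ and that
\begin{equation}\label{sep}
[x-r,x+r]\text{ contains $k_0$ quantiles at mutual distances at least }\eta .
\end{equation}
Put $D=(2r/\eta)(1+\rho^*(x))$. Then there is a polynomial $q$ of degree less than $N$ such
that
\[
\phi(t)=\br t^2\Big|\frac{q(t)}{q(z)}\Big|^\beta w(t)e^{\beta NU(z)}
\quad\text{satisfies}\quad\int(\br t^{10}\phi(t))^sdt\le\eta D^C .
\]
Moreover, if $\beta<1$, then $Z_N(w)\lesssim Z_{N-1}(w)$ and $Z_{N+1}(w)\lesssim Z_N(w)$.
\end{lem}

\begin{lem}\label{Y}
For $y\in E$ put $Y(y)=|z-y|^{2\kappa}\int\phi\,dM^y$ and
$\mathcal R(y)=D\br y(1+\mathcal M\phi(y))$. Then $\log^+Y(y)$ is integrable and
$\E\log Y(y)\le(1+\kappa)\log\eta+C\log\mathcal R(y)$.
\end{lem}

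Let $\mathfrak n=1$ if $\beta\le1$, and $\mathfrak n=1+\sum_i\br{\lambda_i}^{-2}$ otherwise.

\begin{prop}\label{local}
There is a constant $C_1>0$ such that, under \eqref{sep},
\[
\E_N\log\frac{K(z)}{|P(z)|^{2\kappa}e^{\beta NU(z)}}\ge(1+\kappa)\log\frac1\eta
-C_1\log(\eta\Gamma(z))-C\log D-C\,\E_N\log\mathfrak n .
\]
\end{prop}

\begin{proof}
Let $Q_i(t)=P(t)/(t-\lambda_i)$ and
\[
a_i=\Big|\frac{q(\lambda_i)Q_i(z)}{q(z)Q_i(\lambda_i)}\Big|,\qquad
b_i=\br{\lambda_i}^2a_i^\beta,\qquad b=\sum_ib_i .
\]
Lagrange interpolation gives $\sum a_i\ge1$. Hence $b\ge1/\mathfrak n$, by subadditivity if
$\beta\le1$ and by H\"older's inequality if $1<\beta\le2$. The factor
$|Q_i(\lambda_i)|^{-\beta}$ cancels the interaction of $\lambda_i$ with the other
eigenvalues, so for $h\ge0$
\begin{equation}\label{swap}
\E_N\sum_ib_ih(\lambda_i)=\Gamma(z)\int\phi h\,dt .
\end{equation}

Next, $Z_N(w)=\E\mathcal D_N(wM)$ and
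$\mathcal D_N(wM)=\mathcal D_{N-1}(|\cdot-z|^2wM)/K(z)$, where $K$ is the kernel of $wM$.
Applying (M1) $N-1$ times gives
\[
Z_N(w)=Z_{N-1}(w)\,\E_{N-1}\frac{|P(z)|^2}{K(z)},
\]
where $K$ is now the kernel of $w|P|^{-2\kappa}M$. Insert the factor
$1=\int\phi(y)M(dy)/\int\phi\,dM$, apply (M1) once more, and regard $y$ as the $N$th
eigenvalue. This yields
\[
1=\E_N\sum_i\frac{|Q_i(z)|^2\phi(\lambda_i)}
{|Q_i(\lambda_i)|^\beta w(\lambda_i)K(z)\int\phi\,dM^{\lambda_i}}
=\E_N\Big[\frac{|P(z)|^{2\kappa}e^{\beta NU(z)}}{K(z)}\sum_i\frac{b_i}{Y(\lambda_i)}\Big].
\]
Apply Jensen's inequality to $\E_N$ and then to the weights $b_i/b$, which do not depend on
$M$. With Lemma \ref{Y} we get
\[
\E_N\log\frac{|P(z)|^{2\kappa}e^{\beta NU(z)}}{K(z)}
\le\E_N\log\mathfrak n+(1+\kappa)\log\eta+C\,\E_N\sum_i\frac{b_i}b\log\mathcal R(\lambda_i).
\]
By Jensen's inequality and \eqref{swap}, the last expectation is at most
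\[
\frac1{s-1}\Big(\E_N\log\mathfrak n+\log\Big[\Gamma(z)\int\phi\,\mathcal R^{s-1}dt\Big]\Big).
\]
Finally $\int\phi\,\mathcal R^{s-1}dt\le\eta D^C$, by H\"older's inequality, the maximal
inequality in $L^s$ and Lemma \ref{peak}.
\end{proof}

\subsection{The lower bounds}
By \eqref{ratio}, $\log R\ge\E_N\log(1/h_{N-1})$. The Christoffel--Darboux formula reads
\[
\eta K(z)=\frac{|\pi_N(z)|^2}{h_{N-1}}\Big|\operatorname{Im}\frac{\pi_{N-1}(z)}{\pi_N(z)}\Big| .
\]
By interlacing, $\pi_{N-1}/\pi_N$ is the Cauchy transform of a probability measure. So the
last factor is at most a constant times the maximal function of a probability measure at
$x$. The same holds for $\mathfrak n-1$. By \eqref{weak}, the logarithms of that factor and
of $\mathfrak n$ have $\omega$-integrals bounded above by a constant.

Choose functions $\eta(x)$ and $r(x)$ on $E$ satisfying \eqref{sep}. Let $\sigma$ be the
average of the images of $\omega$ under $x\mapsto x\pm i\eta(x)$. Put $H_1=\E_NH_P$,
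$H_2=\E_NH_{\pi_N}$ and $H_3=\beta^{-1}\log\Gamma$. These functions are invariant under
conjugation. Formula \eqref{dual} applies to each of them; for $H_3$ this is because averages
of log-subharmonic functions are log-subharmonic. Suppose that
\begin{equation}\label{move}
\int H_j\,d(\sigma-\omega)=O(1),\qquad j=1,2,3 .
\end{equation}
By \eqref{mean}, $\int H_1d\omega=0$. Also $0\le\int H_2\,d\omega\le C$, because the zeros of
$\pi_N$ lie in the convex hull of $E$, with at most one in each gap. Insert the
Christoffel--Darboux formula in Proposition \ref{local}. Since $2\kappa+\beta=2$, the
potentials combine into $2\kappa H_1-2H_2$. Integrating in $x$, we obtain
\begin{equation}\label{low}
\log R\ge\int\Big[\kappa\log\frac1{\eta(x)}-C_1\log\big(\eta(x)\Gamma(x)\big)
-C\log D(x)\Big]d\omega(x)-C .
\end{equation}

Three remarks apply to both choices of $\eta$ below. First, $\sup\eta\to0$, so $r=1$ always
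satisfies \eqref{sep}. Second, by \eqref{crudeG} and \eqref{bal}, the set $E\setminus S$
contributes at most $C+C\sqrt\delta\,\ell$ to $\int\log(\eta\Gamma)\,d\omega$. Third,
$\Gamma\approx\varrho$ on $S$.

\smallskip
\emph{Proof of \eqref{l1}.} Take the intervals $J$ of Lemma \ref{fine} with $f=1$, and let
$\eta=|J|$ on $J$. Then $\eta\lesssim1/N$, and $\int\log(1/\eta)\,d\omega=\ell+O(1)$ by
\eqref{len}. Lemmas \ref{transfer}(a) and \ref{fine} give $|U^\sigma-U^\omega|\lesssim1/N$,
so \eqref{move} follows from \eqref{dual}. By \eqref{weak}, both
$\int_S\log^+(\eta\varrho)\,d\omega$ and $\int\log(1+\rho^*)\,d\omega$ are bounded.

It remains to choose $r$ with $\int\log(Nr)\,d\omega\le C+C\sqrt\delta\,\ell$. Take $r=1$ on
$E\setminus S$. Let $\mu_0=\min(\rho,1)\,dx$, and cut $S$ into intervals $T$ with
$k_1\le N\mu_0(T)\le2k_1$. An interval of $\mu_0$-mass $2/N$ contains a quantile and has
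length at least $2/N$. So for a large constant $k_1$, the choice $r=|T|$ satisfies
\eqref{sep} on $T$. By \eqref{bal}, the bound $|T|\lesssim\omega_S(T)$ and Jensen's
inequality,
\[
\int_S\log(Nr)\,d\omega\le C+\sum_T\omega_S(T)\log\frac{\omega_S(T)}{\mu_0(T)}
\le C+\int\log\frac{d\omega_S}{d\mu_0}\,d\omega_S .
\]
This is bounded, by \eqref{sz}. Now \eqref{low} gives \eqref{l1}.

\smallskip
\emph{Proof of \eqref{l2}.} Let $\beta<1$. We first check that $H_1,H_2,H_3$ are tame. By
Lemma \ref{peak} and \eqref{ratio},
\[
R\gtrsim1,\qquad \E_Nh_N=\frac{Z_{N+1}}{Z_N}\lesssim1,\qquad
\E_N\int|P|^\beta w=(N+1)\frac{Z_{N+1}}{Z_N}\lesssim N .
\]
Taking expectations in \eqref{crude}, and in \eqref{crudeM} with $p=\pi_N$, shows that $H_1$
and $H_2$ are tame. For $H_3$ use \eqref{crudeG}, together with
$\int\log\Gamma\,d\omega\ge\log R$, which follows from Jensen's inequality and \eqref{mean}.

Take $\eta=\ell^{-40}|I|$ on $W_I$ and $\eta=N^{-3}$ on $E_*$. Lemmas \ref{transfer}(a) and
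\ref{block}(b) give \eqref{move}. By \eqref{ent}, \eqref{fano} and \eqref{bal},
\[
\int\log\frac1\eta\,d\omega\ge\HN(\omega_S)-C-C\sqrt\delta\,\ell .
\]
We have $\nu_{H_1}=\varrho\,dx$ and $|I|\lesssim\omega(W_I)$. So Lemma \ref{block}(a) gives
$\int\eta\varrho\,dx\le\ell^C$, and then
$\int_S\log^+(\eta\varrho)\,d\omega\lesssim\log\ell$ by \eqref{weak}.

It remains to choose $r$ with $\int\log(2r/\eta)\,d\omega\lesssim\log\ell$. Call a block $I$
with $|I|\le\ell^{-6}$ good if $r=\ell^5|I|$ satisfies \eqref{sep} throughout $W_I$, and bad
otherwise. Use this $r$ on $W_I$ for good blocks, and $r=1$ everywhere else. Then
$r/\eta\le\ell^C$, except on $E_*$ and on the bad blocks, where $r/\eta\le N^3$.

Consider the blocks with length in a given dyadic range $[t,2t)$, $t\le\ell^{-6}$. Their left
endpoints are $t$-separated, and all but a bounded number of them are quantiles. A bad block
in this range therefore has at most $C$ blocks of the range within distance $\ell^5t/2$. So
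the bad blocks of the range have total length $O(\ell^{-5})$. There are $O(\ell)$ ranges.
Hence all the bad blocks together have length $O(\ell^{-4})$ and $\omega$-measure
$O(\ell^{-2})$, like $E_*$. This gives the required bound, and \eqref{low} yields \eqref{l2}.
The proof of Proposition \ref{key} is complete. \qed

\begin{rem}\label{cantor}
Here is an example without Assumption \ref{a1}. Let $\mu$ be the middle-thirds Cantor measure,
$A=(-1,2)$, $c_0=3$ and $V=2U+\J$. Choose $\J$ to satisfy Assumption \ref{a2} and to equal
$1/\log(e/\dist(x,S))$ on $A$. Splitting at $\dist(x,S)=e^{-\sqrt N}$ shows that
$\int_Ae^{-N\beta\J/2}dx\le e^{-c\sqrt N}$.

Let $q=\prod(\cdot-\gamma_j)$ and $w=\one_Ae^{-N\beta V/2}$. The distribution functions of
$N\mu$ and $\sum\delta_{\gamma_j}$ differ by at most $1$, and $U$ is H\"older continuous.
Hence $H_q=O(1)$ near $c_0$ and $H_q\le C\ell$ on $A$. Lagrange interpolation, as in
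\eqref{swap}, gives for $x$ near $c_0$
\[
\Gamma_w(x)\ge N^{-\beta}e^{\beta H_q(x)}\Big/\int|q|^\beta w\ge e^{c\sqrt N}.
\]
The first display of Section \ref{s4} now shows that $\pN\to1$ for every $\beta>0$.
\end{rem}

\appendix
\section{Proofs of the lemmas}

\subsection{Potential estimates}

\begin{proof}[Proof of Lemma \ref{fine}]
Since masses and barycenters agree, Taylor's formula gives
\[
|U^{\sigma_J}-U^{\omega|_J}|(z)\lesssim\omega(J)\big(1+\dist(z,J)/|J|\big)^{-2}.
\]
Take a neighborhood of $\operatorname{Re}z$, of a size depending only on $f$, in which $f$
varies by a factor at most $2$. The intervals outside it contribute
$O_f(\sum\omega(J)|J|^2)=o(1/N)$. Those inside have
$\omega(J)\approx f(\operatorname{Re}z)/N$. The form of the density of $\omega$ implies
$\omega(T)/|T|\lesssim\omega(J)/|J|$ for every interval $T\supset J$. So if $J$ is separated
from $\operatorname{Re}z$ by $n$ of these intervals, then $1+\dist(z,J)/|J|\gtrsim n$. Summing
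over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
The sub-mean value inequality for $H+NU$, on circles of radius $N^{-2}$, gives for real $x$
\[
H(x)\le C\ell+N\int\log^+\frac{N^{-2}}{|x-y|}\,d\mu(y).
\]
Integrating, we find $\int H^+d\omega\lesssim\ell$. Hence $\int|H|\,d\omega\lesssim\ell$.

Let $I$ be a block with endpoints $a,b$. Let $\mathbb D$ be the disc with diameter $I$, and
write $G\tau$ for the Green potential of $\tau$ in $\mathbb D$. Put
\[
s_1(z)=C\log\frac{N|I|}{|z-a||z-b|}+G(N\mu|_I)(z),\qquad s_2=s_1-H .
\]
Both functions are superharmonic in $\mathbb D$, and the Riesz measure of $s_2$ is
$\nu_H|_{\mathbb D}$. Clearly $s_1\ge0$. On $\partial\mathbb D$ we have
$|z-a||z-b|=|I|\,|\operatorname{Im}z|$, so $s_2\ge0$ by tameness and the minimum principle.
Since $N\mu(I)\le1$ and $G\omega_I\lesssim\omega(W_I)$, we have
$\int s_1d\omega_I\lesssim\ell\,\omega(W_I)$. Therefore
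\begin{equation}\label{ss}
\sum_I\int(s_1+s_2)\,d\omega_I\lesssim\ell .
\end{equation}

On the closed neighborhood of $W_I$ of radius $\ell^{-4}|I|/2$, the explicit Green function of
the disc gives $G\omega_I\gtrsim\ell^{-8}\omega(W_I)$. As $s_2\ge G\nu_H$, part (a) follows
from \eqref{ss}.

For (b), we have $|G\sigma_I-G\omega_I|\le2\ell^{-12}\omega(W_I)$. So
$|G\sigma_I-G\omega_I|\le\ell^{-2}G\omega_I$ on the same neighborhood, and hence on
$\mathbb D$ by the maximum principle. Every nonnegative superharmonic function is an
increasing limit of Green potentials. By the symmetry of the Green function,
\[
\Big|\int s_j\,d(\sigma_I-\omega_I)\Big|\le\ell^{-2}\int s_j\,d\omega_I,\qquad j=1,2.
\]
Sum over $I$ using \eqref{ss}, and treat $\sigma_*-\omega_*$ with \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transfer}]
For $r>0$, write
\[
\log|z-t|=\log\max(|z-t|,r)-\log^+(r/|z-t|).
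\]
The $\tau$-integral of the second term is $O(b(r/|T|)^{1/2})$. That of the first has gradient
$O(b(r|T|)^{-1/2})$ in $z$. The choice $r=|z-z'|$ proves (a).

For (b) take $r=|T|/n$. The first term has total variation $O(\log n)$ in $t\in T$, and the
distribution functions of $\tau$ and $\tau'$ differ by at most $bn^{-1/2}$. The second term
vanishes outside three of the intervals $J$. Each of these has mass at most $bn^{-1/2}$, and
by \eqref{reg}
\[
\int\log^+\frac r{|z-t|}\,M_J(dt)\le\int_0^r\min\Big(1,\frac{\Lambda^2(2v)^{a_0}}{r^4}\Big)
\frac{dv}v\lesssim\log\frac\Lambda r.\qedhere
\]
\end{proof}

\subsection{Peaked polynomials}

\begin{proof}[Proof of Lemma \ref{peak}]
Let $0\le\tau\le N\mu$ have integer mass $n$. Let $q$ be the monic polynomial with zeros
$t_1,\dots,t_{n-1}$, where $\tau((-\infty,t_j])=j$. In the upper half-plane define
\[
m(\zeta)=q(\zeta)\exp\Big(-\int\log(\zeta-y)\,d\tau(y)\Big),\qquad |m|=|q|e^{-U^\tau}.
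\]
The argument of $m$ is a bounded harmonic function with boundary values in $[-\pi,0]$. So
$im$ has positive real part. For $0<v<1$, the harmonic function $\operatorname{Re}(im)^v$
dominates $\cos(\pi v/2)|m|^v$. This gives Kolmogorov's inequality, the first bound below;
the second is a consequence of the Schwarz--Pick lemma:
\begin{equation}\label{kol}
\int\Big|\frac{m(t)}{m(z)}\Big|^v\frac{dt}{\br t^2}\le C_v\eta,\qquad
\Big|\frac{m(\zeta)}{m(z)}\Big|\le\frac{|\zeta-\bar z|^2}{\eta\operatorname{Im}\zeta}.
\end{equation}

Let $\beta<1$ and $\tau=N\mu$. Then $|m(i)|\lesssim1$, and the first bound, used at the point
$i$, gives $\int|q|^\beta w\lesssim1$. For any monic $p$ of degree $n$, we may put the values
$p(\lambda_i)$ in the last row of the Vandermonde determinant of size $n+1$. Expanding along
this row and using subadditivity gives $Z_{n+1}\le Z_n\int|p|^\beta w$. The choices $p=q$ and
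$p=tq$ prove the last assertion of the lemma.

We turn to the main assertion. Let $k$ be a large integer, let $k_0$ be much larger, and put
$\varepsilon=k/(k_0-1)$. Let $y_1<\dots<y_{k_0}$ be the quantiles in \eqref{sep}. Let $\chi$
be the restriction of $\varepsilon N\mu$ to the cells with left endpoints
$y_1,\dots,y_{k_0-1}$. It has mass $k$, and gives mass at most $3\varepsilon$ to any interval
of length $2\eta$. Take $\tau=N\mu-\chi$, so that $e^{H_q}=|m|e^{-U^\chi}$.

For $y$ in the support of $\chi$ we have $|z-y|\le2r$ and
$\max(|t-y|,\eta)\ge\eta|t-z|/(3r)$. Therefore
\begin{equation}\label{phi}
\phi(t)\le D^C\br t^{2-\beta k}\Big|\frac{m(t)}{m(z)}\Big|^\beta\psi(t)^\beta,\qquad
\psi(t)=\exp\int\log^+\frac\eta{|t-y|}\,d\chi(y).
\end{equation}
By Jensen's inequality,
\[
\psi(t)^{1/(6\varepsilon)}\le1+\frac1{3\varepsilon}\int_{|t-y|<\eta}
\Big(\frac\eta{|t-y|}\Big)^{1/2}d\chi(y),
\]
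so $\int\psi^{1/(6\varepsilon)}\br t^{-2}dt\lesssim\eta$. If $\beta<1$, choose $s$ and $v$
with $\beta s<v<1$, then $k\ge14/\beta$, and then $\varepsilon$ small. The claim follows from
\eqref{phi}, \eqref{kol} and H\"older's inequality.

If $\beta\ge1$, let $u'$ be the exponent conjugate to $u$. H\"older's inequality gives
$\mu([t-v,t+v])\lesssim\rho^*(x)v^{1/u'}(v+|t-z|)^{1/u}$ for $v>0$. Since
$\eta\lesssim1/N$, it follows for $0<h\le\eta$ that
\[
U^\tau(t+ih)-U^\tau(t)\le N\int_0^\infty\frac{h^2\mu([t-v,t+v])}{v(v^2+h^2)}\,dv
\lesssim\rho^*(x)\br t\Big(\frac h\eta\Big)^{1/u'} .
\]
This is bounded for $h=\eta((1+\rho^*(x))\br t)^{-u'}$. As $|q(t)|\le|q(t+ih)|$, we get
\[
|m(t)|\lesssim|m(t+ih)|\le D^C\br t^{u'+2}|m(z)|
\]
from the second bound in \eqref{kol}. The claim now follows from \eqref{phi}, with $s=2$,
$k\ge u'+16$ and $\varepsilon\le1/24$.
\end{proof}

\subsection{The chaos near a marked point}

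\begin{proof}[Proof of Lemma \ref{Y}]
Let $X_v(y)$ be the average of $X$ over $[y-v,y+v]$. Its variance is
$2\kappa\log(1/v)+O(1)$, and its covariance with $X(t)$ is $-2\kappa\log(v+|t-y|)+O(1)$. By
(M1),
\[
\E[e^{-X_v(y)}M(dt)]\lesssim v^{-\kappa}(v+|t-y|)^{2\kappa}dt .
\]
Split $Y(y)$ into the contribution $Y_\infty$ of $|t-y|\ge\eta$ and the contributions $Y_j$ of
$v_j/2\le|t-y|<v_j$, where $v_j=2^{-j}\eta$ and $j\ge0$. Lemma \ref{peak} gives
$\int\br t^2\phi\,dt\le\eta D^C$. Hence
\begin{align*}
\E[e^{-X_\eta(x)}Y_\infty]&\le\eta^{1+\kappa}\br y^2D^C,\\
\E[e^{-X_{v_j}(y)}Y_j]&\lesssim\eta^{1+\kappa}\br y^22^{-j(1-\kappa)}\mathcal M\phi(y).
\end{align*}
The Gaussian variable $X_{v_j}(y)-X_\eta(x)$ has variance $O(1+j+\log\br y)$. For
$0<a\le1/2$, H\"older's inequality therefore gives
\[
\E\big(\eta^{-1-\kappa}e^{-X_\eta(x)}Y_j\big)^a\le\mathcal R(y)^C\,2^{-j(1-\kappa)a}e^{Ca^2j}.
\]
Since $\kappa<1$, this is summable in $j$ when $a$ is small. By subadditivity,
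\[
\E\big(\eta^{-1-\kappa}e^{-X_\eta(x)}Y(y)\big)^a\le\mathcal R(y)^C.
\]
Jensen's inequality and $\E X_\eta(x)=0$ finish the proof.
\end{proof}

\begin{thebibliography}{FGSW}
\bibitem[AGZ]{AGZ} G. Anderson, A. Guionnet, O. Zeitouni, \emph{An introduction to random
matrices}, Cambridge University Press, 2010.
\bibitem[AJKS]{AJKS} K. Astala, P. Jones, A. Kupiainen, E. Saksman, Random conformal weldings,
\emph{Acta Math.} 207 (2011).
\bibitem[BM]{BM} E. Bacry, J.-F. Muzy, Log-infinitely divisible multifractal processes,
\emph{Comm. Math. Phys.} 236 (2003).
\bibitem[BLS]{BLS} F. Bekerman, T. Lebl\'e, S. Serfaty, CLT for fluctuations of
$\beta$-ensembles with general potential, arXiv:1706.09663.
\bibitem[BL]{BL} M. Bertola, S. Y. Lee, First colonization of a spectral outpost in random
matrix theory, arXiv:0711.3625.
\bibitem[BG1]{BG1} G. Borot, A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the
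one-cut regime, \emph{Comm. Math. Phys.} 317 (2013).
\bibitem[BG2]{BG2} G. Borot, A. Guionnet, Asymptotic expansion of $\beta$ matrix models in the
multi-cut regime, arXiv:1303.1045.
\bibitem[CN]{CN} R. Chhaibi, J. Najnudel, On the circle, Gaussian multiplicative chaos and beta
ensembles match exactly, arXiv:1904.00578.
\bibitem[Cl]{Cl} T. Claeys, The birth of a cut in unitary random matrix ensembles,
arXiv:0711.2609.
\bibitem[DY]{DY} S. Denisov, M. Yattselev, Asymptotics of polynomials orthogonal on an interval
with varying weights, arXiv:2608.05236.
\bibitem[Ey]{Ey} B. Eynard, Universal distribution of random matrix eigenvalues near the
``birth of a cut'' transition, arXiv:math-ph/0605064.
\bibitem[FGSW]{FGSW} C. Fan, A. Guionnet, Y. Song, A. Wang, Convergence of eigenvalues to the
support of the limiting measure in critical $\beta$ matrix models, arXiv:1402.1796.
\bibitem[GV]{GV} F. G\"otze, M. Venker, Local universality of repulsive particle systems and
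random matrices, \emph{Ann. Probab.} 42 (2014).
\bibitem[Ka]{Ka} J.-P. Kahane, Sur le chaos multiplicatif, \emph{Ann. Sci. Math. Qu\'ebec} 9
(1985).
\bibitem[Mo]{Mo} M. Y. Mo, The Riemann--Hilbert approach to double scaling limit of random
matrix eigenvalues near the ``birth of a cut'' transition, \emph{Int. Math. Res. Not.} (2008).
\bibitem[RV]{RV} R. Rhodes, V. Vargas, Gaussian multiplicative chaos and applications: a
review, \emph{Probab. Surv.} 11 (2014), arXiv:1305.6221.
\bibitem[ST]{ST} E. Saff, V. Totik, \emph{Logarithmic potentials with external fields},
Springer, 1997.
\bibitem[Sha]{Sha} A. Shamov, On Gaussian multiplicative chaos, \emph{J. Funct. Anal.} 270
(2016), arXiv:1407.4418.
\bibitem[Shc]{Sh} M. Shcherbina, Change of variables as a method to study general
$\beta$-models: bulk universality, \emph{J. Math. Phys.} 55 (2014).
\bibitem[To]{To} V. Totik, \emph{Weighted approximation with varying weight}, Lecture Notes in
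Math. 1569, Springer, 1994.
\end{thebibliography}
\end{document}
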